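\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\link}{link}
\newcommand{\calM}{{\mathcal M}}

\begin{document}
\title[Locally complete intersection complexes]
{A short proof of the Terai--Yoshida theorem on locally complete
intersection complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terai and Yoshida showed that a connected simplicial complex of
dimension at least two is a complete intersection as soon as all its
vertex links are. We give a short, self-contained proof, which consists
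of two elementary lemmas on vertices with two non-neighbors.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Delta$ be a simplicial complex on a finite set $V$; every element
of $V$ is required to be a vertex of $\Delta$. A subset of $V$ that does
not belong to $\Delta$ is a \textit{nonface}. Fix a field $K$. The
monomials $\prod_{v\in A}X_v$, where $A$ runs over the minimal nonfaces,
minimally generate the \textit{Stanley--Reisner ideal}
$I_\Delta\subseteq K[X_v : v\in V]$.

One calls $\Delta$ a \textit{complete intersection} complex if a regular
sequence generates $I_\Delta$. One calls it a \textit{locally complete
intersection} complex if, for each $z\in V$, the link
\[
 \link_\Delta(\{z\})=\{F\subseteq V\setminus\{z\} \;:\;
 F\cup\{z\}\in\Delta\},
\]
regarded as a complex on its own vertices, is a complete intersection
complex. The aim of this note is to simplify the proof of the following
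result.

\begin{introthm}[Terai--Yoshida {\cite[Theorem 1]{TY}}]\label{Intro}
Let $\Delta$ be a connected locally complete intersection complex.
\begin{enumerate}
\item If $\dim\Delta\ge2$, then $\Delta$ is a complete intersection
complex.
\item If $\dim\Delta=1$, then $\Delta$ is an $n$-gon $(n\ge3)$ or a path
on $n\ge2$ vertices.
\end{enumerate}
\end{introthm}

In \cite{TY} this theorem is applied to ideals with Buchsbaum powers. It
is also an ingredient in the work of Terai and Trung \cite{TT} on large
powers of $I_\Delta$, and in that of H\`a and Minh \cite{HM} on higher
conormal modules.

The only earlier proof of (1) in full generality that we know is the
original one. It shows that $\Delta$ is pure and uses three lemmas of
Goto and Takayama \cite{GT} to find two quadratic generators with a
common variable. It then partitions the vertex set, relabels it
repeatedly, and examines the resulting configurations one by one. Yu and
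Masuda \cite[Theorem 3.1]{YM}, shortening an argument of Wiemeler
\cite{Wi}, treated the special case of pseudomanifolds whose vertex
links are joins of boundaries of simplices. An analogue for matroids is
\cite[Theorem 2.7]{TT}. Locally complete intersection ideals that are
not complete intersections also occur in \cite{BS, MS}, under the name
of nearly complete intersections.

In Section 1, we deduce (1) from two statements about a locally complete
intersection complex $\Delta$:
\begin{itemize}
\item if $\Delta$ is not a complete intersection complex, then some
vertex has two non-neighbors;
\item if $\Delta$ is connected and contains a triangle, then no vertex
has two non-neighbors.
\end{itemize}
The first is essentially the reduction \cite[Lemma 1.6]{TY}. We prove it
directly in a few lines, without \cite{GT} and without purity. The
second replaces the partition and the case analysis. It turns out to be
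a fact about graphs, and as such it is a special case of Olariu's
theorem on paw-free graphs \cite{Ol}; we prove it directly as well. No
result from the papers cited above is used in the proofs.

In Section 2, we prove (2) and recover the classification of all locally
complete intersection complexes.

\section{Connected complexes of dimension at least two}

Two distinct vertices $x,y$ of $\Delta$ are \textit{neighbors} (or
\textit{adjacent}) if $\{x,y\}\in\Delta$, and \textit{non-neighbors}
otherwise. A \textit{triangle} is a set of three pairwise adjacent
vertices. It need not be a face.

\begin{defn}
For $z\in V$, let $\calM(z)$ be the family of inclusion-minimal sets
$C\subseteq V\setminus\{z\}$ such that $C\cup\{z\}\notin\Delta$.
\end{defn}

These sets are the supports of the minimal generators of the ideal
obtained from $I_\Delta$ by putting $X_z=1$; compare \cite{BS}. They are
nonempty because $\{z\}\in\Delta$. Directly from the definition,
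\begin{equation}\label{Delete}
 A\setminus\{z\}\in\calM(z)
 \quad\text{for every minimal nonface $A$ and every $z\in A$.}
\end{equation}
We first recall the standard translation into combinatorics.

\begin{lemma}\label{Dictionary}
\begin{enumerate}
\item $\Delta$ is a complete intersection complex if and only if its
minimal nonfaces are pairwise disjoint.
\item $\Delta$ is a locally complete intersection complex if and only if
the members of $\calM(z)$ are pairwise disjoint for each $z\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pairwise coprime monomials form a regular sequence. If two of the
$\mu$ minimal monomial generators share a variable, then $I_\Delta$ lies
in an ideal generated by fewer than $\mu$ variables. Its height is then
less than $\mu$, so it is not a complete intersection.

(2) The singletons in $\calM(z)$ come from the non-neighbors of $z$, and
by minimality they meet no other member. The remaining members are the
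minimal nonfaces of $\link_\Delta(\{z\})$. Now apply (1) to the link.
\end{proof}

Our goal in this section is part (1) of Theorem \ref{Intro}.

\begin{thm}[{\cite[Theorem 1.5]{TY}}]\label{Main}
Every connected locally complete intersection complex of dimension at
least two is a complete intersection complex.
\end{thm}

The first of the two lemmas needs no assumption on connectedness or
dimension.

\begin{lemma}\label{Exists}
Let $\Delta$ be a locally complete intersection complex. If two distinct
minimal nonfaces $A$ and $B$ meet, then some vertex has two
non-neighbors.
\end{lemma}

\begin{proof}
If $\sharp(A)=\sharp(B)=2$, their common vertex has two non-neighbors.
So we may assume that $\sharp(A)\ge3$. Choose $w\in B\setminus A$.

The set $B\setminus\{w\}$ belongs to $\calM(w)$ and meets $A$. It
differs from $A$ because $A\not\subseteq B$. Hence $A\notin\calM(w)$.
Since $A\cup\{w\}$ is a nonface, it is minimality that fails, so there
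is an $a\in A$ with
\[
 (A\setminus\{a\})\cup\{w\}\notin\Delta.
\]

Let $z\in A\setminus\{a\}$. By the last formula,
$(A\setminus\{a,z\})\cup\{w\}$ contains some $C\in\calM(z)$. As
$a\notin C$, the members $C$ and $A\setminus\{z\}$ of $\calM(z)$ are
distinct, and therefore disjoint. This leaves only $C=\{w\}$. Thus each
of the $\sharp(A)-1\ge2$ vertices $z\in A\setminus\{a\}$ is a
non-neighbor of $w$.
\end{proof}

\begin{lemma}\label{None}
Let $\Delta$ be a connected locally complete intersection complex that
contains a triangle. Then no vertex has two non-neighbors.
\end{lemma}

\begin{proof}
We only use the following property (cf.\ \cite[Lemma 1.7]{TY}):
\begin{itemize}
\item[$(*)$] if $x,y,y'$ are distinct neighbors of a vertex $t$, then
$x$ is adjacent to $y$ or to $y'$.
\end{itemize}
It holds because otherwise $\{x,y\}$ and $\{x,y'\}$ would both belong to
$\calM(t)$. In particular, a vertex with one neighbor in a triangle has
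at least two neighbors in it. (For a vertex of the triangle this is
trivial; for any other vertex, apply $(*)$ at that neighbor.)

We claim that \textit{every vertex has at least two neighbors in every
triangle $T$.} The vertices of $T$ do, so by connectedness it suffices
to pass from a vertex $x$ with two neighbors $t,t'\in T$ to a neighbor
$u$ of $x$. Now $u$ has a neighbor in the triangle $\{x,t,t'\}$, so it
has two. At least one of them lies in $T$, so $u$ has two neighbors in
$T$. This proves the claim.

Let $x$ be any vertex. By the claim, $x$ lies in a triangle
$\{x,t,t'\}$. By the claim for this triangle, every non-neighbor of $x$
is adjacent to $t$. Two non-neighbors of $x$ would therefore contradict
$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
A face of dimension two is a triangle, so no vertex has two
non-neighbors by Lemma \ref{None}. By Lemma \ref{Exists}, the minimal
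nonfaces are pairwise disjoint.
\end{proof}

\begin{remark}
Property $(*)$ says that the graph of $\Delta$ has no induced claw
$K_{1,3}$ and no induced paw (a triangle with a pendant edge). Olariu
\cite{Ol} proved that a connected graph without an induced paw is
triangle-free or complete multipartite. In the second case, the absence
of claws bounds the size of each part by two. This is how
Lemma \ref{None} is related to his theorem.
\end{remark}

\section{Dimension one and disconnected complexes}

The next proposition is part (2) of Theorem \ref{Intro}, together with
its converse. The argument is the same as in
\cite[Proposition 1.11]{TY}.

\begin{prop}\label{DimOne}
A connected complex $\Delta$ of dimension one is a locally complete
intersection complex if and only if it is an $n$-gon $(n\ge3)$ or a path
on $n\ge2$ vertices.
\end{prop}

\begin{proof}
The link of a vertex is the discrete set of its neighbors, and its
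minimal nonfaces are all the pairs of neighbors. These pairs are
pairwise disjoint exactly when there are at most two neighbors. The
connected graphs with at least one edge and with all degrees at most two
are the polygons and the paths.
\end{proof}

Theorem \ref{Intro} is now proved. The structure theorem follows at
once.

\begin{cor}[{cf.\ \cite[Theorem 1.15]{TY}}]
A simplicial complex on a nonempty vertex set is a locally complete
intersection complex if and only if each of its connected components is
a point, a path, a polygon, or a complete intersection complex of
dimension at least two.
\end{cor}

\begin{proof}
A vertex has the same link in $\Delta$ as in its component, so we may
assume that $\Delta$ is connected. The case of a point is trivial. In
view of Theorem \ref{Main} and Proposition \ref{DimOne}, it remains to
see that a complete intersection complex is locally so.

Let $C\in\calM(z)$, and choose a minimal nonface
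$A\subseteq C\cup\{z\}$. The minimality of $C$ gives
$C=A\setminus\{z\}$. Hence, if the minimal nonfaces are pairwise
disjoint, so are the members of $\calM(z)$.
\end{proof}

\begin{exam}
Neither connectedness nor the triangle can be omitted from
Lemma \ref{None}. The disjoint union of two $2$-simplices is a locally
complete intersection complex that contains a triangle, and each of its
vertices has three non-neighbors. The $5$-gon is a connected locally
complete intersection complex, and each of its vertices has two
non-neighbors. Neither is a complete intersection complex.
\end{exam}

\end{document}
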